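\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\title{A short proof that horizontal and vertical fractal percolation occur together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the random carpet obtained from the unit square by repeated $n\times m$ subdivision, each rectangle being kept with probability $p$. Falconer and Feng proved that $F$ crosses the square horizontally with positive probability exactly when it crosses vertically with positive probability. We give a short proof. Three missing rectangles force a vertical crossing to slant, and copies of a slanted crossing under one glide reflection form a horizontal zigzag. The argument takes place at a finite stage of the construction and yields an explicit inequality between the two crossing probabilities.
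\end{abstract}

\section{Introduction}

In Mandelbrot's fractal percolation \cite{Man} a square is cut into equal subsquares, each is kept with probability $p$, and the procedure is repeated indefinitely inside those that are kept. Chayes, Chayes and Durrett \cite{CCD} showed that the limit set is totally disconnected below a critical value of $p$, whereas at and above this value it crosses the square with positive probability. Dekking and Meester \cite{DM} simplified the proof; see \cite{KT} for a survey.

When the subdivision has $n$ columns and $m\neq n$ rows, the limit set is a statistically self-affine carpet, and no symmetry exchanges the two coordinate directions. Falconer and Feng \cite{FF} proved that horizontal and vertical crossings nevertheless have positive probability for the same values of $p$. Theirs is the only earlier proof that we know. It first excludes axis-parallel segments from the carpet, so that a vertical crossing must cross some narrow column horizontally. From such a crossing it extracts a `link', a component meeting four prescribed segments and having a slanted piece at each end. Reflected and translated links are then aligned end to end and joined using a lemma on planar continua, extending a technique of \cite[Lemma 5.1]{DM}.

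Our observation is that links are unnecessary. A single slanted crossing of a strip, repeatedly reflected and moved \emph{along} the strip, already produces a long crossing in the perpendicular direction. We can therefore pass straight from vertical to horizontal crossings, with only two endpoints to control, each confined merely to a half-line. A union bound supplies the slanted crossing at a finite stage of the construction, so all the geometry concerns ordinary paths.

Several ingredients are inherited. Gluing reflected crossings by Harris' inequality goes back to Russo \cite{Rus} and Seymour and Welsh \cite{SW}. That oppositely slanted crossings must meet is used in \cite{FF} to join links, and in other crossing arguments such as \cite{Tas}. Our count of missing rectangles is a finite counterpart of the exclusion of segments in \cite[Lemma 3.1]{FF}. No result about fractal percolation is assumed below.

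\section{Model and results}

Fix integers $m,n\geq 2$ and let $0\leq p\leq 1$. We impose no order on $m$ and $n$, so every statement remains valid with the coordinate directions interchanged.

For $k\geq 1$, cut $[0,1]^2$ into a grid of closed \emph{level-$k$ rectangles} of width $n^{-k}$ and height $m^{-k}$. Each rectangle of each level is independently \emph{selected} with probability $p$, and is otherwise \emph{rejected}. Put $E_0=[0,1]^2$, and let $E_k$ be the union of the selected level-$k$ rectangles whose ancestors at levels $1,\ldots,k-1$ are all selected. The carpet is $F=\bigcap_k E_k$.

Let $\theta_H(p)$ be the probability that a connected component of $F$ meets the left and right sides of $[0,1]^2$, and define $\theta_V(p)$ likewise for the bottom and top. Both are non-decreasing in $p$, by the usual coupling. Set
$$p_H=\inf\{p:\theta_H(p)>0\},\qquad p_V=\inf\{p:\theta_V(p)>0\}.$$
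The main theorem is the following \cite[Theorem 2.3]{FF}.

\begin{theorem}\label{main}
For every $0\leq p\leq 1$, the probabilities $\theta_H(p)$ and $\theta_V(p)$ are either both zero or both positive. In particular $p_H=p_V$.
\end{theorem}

Its proof occupies Sections \ref{basic} and \ref{proofmain}. Denote the common critical value by $p_C$. Links are also used in \cite{FF} to obtain the next two statements, which come from Theorems 2.4 and 2.5(i) there. In Section \ref{rest} we show that our argument replaces them for this purpose too.

\begin{theorem}\label{phase}
Both $\theta_H$ and $\theta_V$ are right-continuous, and each is positive precisely on $[p_C,1]$.
\end{theorem}

\begin{theorem}\label{dust}
For $p<p_C$ the carpet $F$ is almost surely totally disconnected.
\end{theorem}

\section{Proofs}

\subsection{Basic properties}\label{basic}

We use three standard facts.

\begin{itemize}
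\item \emph{Harris' inequality} \cite[Section 2.2]{Gri}. For countably many independent selections, events $C_1,\ldots,C_N$ that are increasing (preserved by selecting more) satisfy $\P(\bigcap_j C_j)\geq\prod_j\P(C_j)$.

\item \emph{Planarity.} In a strip $\R\times[0,s]$, a path from $(a,0)$ to $(b,s)$ meets every path from $(a',0)$ to $(b',s)$ with $a\leq a'$ and $b\geq b'$.

\item \emph{Compactness.} Let $\theta_H^k$ and $\theta_V^k$ be the probabilities that $E_k$ contains a path crossing the square horizontally and vertically, respectively. Then $\theta_H^k\searrow\theta_H$ and $\theta_V^k\searrow\theta_V$. Indeed, $E_k$ has finitely many components, all path-connected. If every $E_k$ has a crossing component then these can be chosen nested, and their intersection is a connected subset of $F$ meeting both sides. The converse is immediate.
\end{itemize}

It is convenient to magnify the construction and extend it to the plane. A \emph{tile} is a closed unit square with integer corners. Fix $\ell\geq0$. Independently for each tile, reject it and leave it empty with probability $1-p$; otherwise select it and place in it an independent translated copy of $E_\ell$. The law of this configuration is invariant under integer translations and under reflection in either axis.

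For a union of tiles $B$, let $W(B)$ be the union of the contents of those tiles, which is a closed set. For integers $N,M\geq1$ and $B=[0,N]\times[0,M]$, let $h_\ell(N,M)$ and $v_\ell(N,M)$ be the probabilities that $W(B)$ contains a path crossing $B$ horizontally and vertically, respectively. Then for $k\geq1$,
\begin{equation}\label{scale}
\theta_V^{k+\ell}\leq v_\ell(N,M),\qquad \theta_H^{k+\ell}\geq p^{NM}h_\ell(N,M)\qquad (N=n^k,\ M=m^k).
\end{equation}
To see this, use $(x,y)\mapsto(Nx,My)$ to identify the level-$k$ rectangles with the tiles of $B$. The image of $E_{k+\ell}$ is contained in $W(B)$. It equals $W(B)$ if all rectangles of levels $1,\ldots,k-1$ are selected. There are fewer than $NM$ of these, and their selection is independent of $W(B)$.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Fix $\ell\geq0$ and $N,M\geq1$. For an integer $s\geq1$ write $W_s=W(\R\times[0,s])$, and define the \emph{slanted crossing} event
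$$A_s=\big\{W_s\text{ contains a path from }(-\infty,0]\times\{0\}\text{ to }[1,\infty)\times\{s\}\big\}.$$
Put $\alpha=\max_{1\leq s\leq M}\P(A_s)$ and $q=1-(1-p)^3$. Figure \ref{fig} shows the two steps of the proof.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-1.8,0)--(3.6,0);
\draw (-1.8,3)--(3.6,3);
\node[left] at (-1.8,0) {$0$};
\node[left] at (-1.8,3) {$s$};
\foreach \x in {-1,0,1} {\draw[fill=gray!30] (\x,2) rectangle ++(1,1);}
\draw[thick] plot[smooth] coordinates
 {(0.5,0) (0.1,0.7) (0.9,1.4) (2,1.3) (2.7,2) (2.6,3)};
\foreach \x in {0,1} {\draw (\x,0.1)--(\x,-0.1);}
\node[below] at (0,-0.1) {\small $i$};
\node[below] at (1,-0.1) {\small $i+1$};
\node at (0.9,-1.2) {(a)};
\begin{scope}[xshift=6cm]
\draw (-1,0)--(5,0);
\draw (-1,3)--(5,3);
\foreach \x in {0,1,2,3,4} {
 \draw (\x,0.1)--(\x,-0.1);
 \draw (\x,2.9)--(\x,3.1);
 \node[below] at (\x,-0.1) {\small $\x$};}
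\draw[thick] (-0.4,0) to[out=75,in=240] (1.4,3);
\draw[thick,dashed] (0.6,3) to[out=-60,in=120] (2.4,0);
\draw[thick] (1.6,0) to[out=75,in=240] (3.4,3);
\draw[thick,dashed] (2.6,3) to[out=-60,in=120] (4.4,0);
\node at (-0.1,1.5) {$\gamma_0$};
\node at (4,1.5) {$\gamma_3$};
\node at (2,-1.2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) Three rejected tiles deflect a vertical crossing. (b) Slanted crossings form a horizontal zigzag.}\label{fig}
\end{figure}

\begin{lemma}\label{slant}
$v_\ell(N,M)\leq Nq^M+2NM\alpha$.
\end{lemma}

\begin{proof}
For integers $0\leq i<N$ and $1\leq s\leq M$, call $[i-1,i+2]\times[s-1,s]$ a \emph{barrier for $i$} if its three tiles are rejected. Different rows are independent, so the probability that some $i$ has no barrier is at most $Nq^M$.

Suppose that every $i$ has a barrier and that there is a vertical crossing, starting at $(x,0)$. Choose $i$ with $x\in[i,i+1]$ and a barrier for $i$, with top edge at height $s$. Stop the path when it first reaches this height, say at $(x',s)$. Until then it lies in the closed set $W_s$, so its endpoint does too. The barrier therefore forces $x'\geq i+2$ or $x'\leq i-1$.

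In the first case the image of the event $A_s$ under $(x,y)\mapsto(x+i+1,y)$ occurs. In the second, its image under $(x,y)\mapsto(i-x,y)$ occurs. As $i$ and $s$ vary there are $2NM$ such events, each of probability at most $\alpha$.
\end{proof}

\begin{lemma}\label{zigzag}
$h_\ell(N,M)\geq\alpha^N$.
\end{lemma}

\begin{proof}
Take $s\leq M$ with $\P(A_s)=\alpha$. The glide reflection
$$g(x,y)=(x+1,\,s-y)$$
preserves the law of $W_s$. By Harris' inequality the increasing events $g^j(A_s)$, $0\leq j<N$, all occur with probability at least $\alpha^N$. Suppose that they do, and let $\gamma_j\subset W_s$ be the corresponding paths.

For even $j$, the first coordinates of the endpoints of $\gamma_j$ and $\gamma_{j+1}$ satisfy
$$
\begin{array}{c|cc}
 &\gamma_j&\gamma_{j+1}\\ \hline
\text{at height }s&\geq j+1&\leq j+1\\
\text{at height }0&\leq j&\geq j+2
\end{array}
$$
and for odd $j$ the two heights are exchanged. By planarity, $\gamma_j$ meets $\gamma_{j+1}$. Thus $\bigcup_j\gamma_j$ contains a path from $\{x\leq0\}$ to $\{x\geq N\}$. Stop this path at its first visit to $\{x=N\}$, and start it from its last previous visit to $\{x=0\}$. What remains is a horizontal crossing in $W([0,N]\times[0,M])$.
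\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cases $p=0$ and $p=1$ are trivial, so let $0<p<1$, whence $q<1$. The two lemmas give
\begin{equation}\label{key}
v_\ell(N,M)\leq Nq^M+2NM\,h_\ell(N,M)^{1/N}.
\end{equation}
Take $N=n^k$ and $M=m^k$, apply \eqref{scale}, and let $\ell\to\infty$. For every $k\geq1$ we obtain
\begin{equation}\label{explicit}
\theta_V(p)\leq n^kq^{m^k}+2(mn)^k\,p^{-m^k}\,\theta_H(p)^{1/n^k}.
\end{equation}
If $\theta_H(p)=0$ then $\theta_V(p)\leq n^kq^{m^k}\to0$ as $k\to\infty$. Interchanging the coordinate directions gives the converse.
\end{proof}

\subsection{Proofs of Theorems \ref{phase} and \ref{dust}}\label{rest}

Let $h$ and $v$ be the decreasing limits of $h_\ell$ and $v_\ell$ as $\ell\to\infty$. Magnifying and ignoring the coarser selections, as for \eqref{scale}, gives
\begin{equation}\label{scale2}
v(a,1)\leq v(an^k,m^k)\qquad(a,k\geq1).
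\end{equation}
We claim that
\begin{equation}\label{easy}
\theta_H(p)=0\quad\Longrightarrow\quad v(a,1)=h(1,a)=0\ \text{ for all }a\geq1.
\end{equation}
We may assume $0<p<1$. If $\theta_H(p)=0$ then $h(an^k,m^k)\leq h(n^k,m^k)=0$ by \eqref{scale}. Hence \eqref{scale2} and \eqref{key} give $v(a,1)\leq an^kq^{m^k}\to0$. Since $\theta_V(p)=0$ as well, interchanging the directions gives $h(1,a)=0$.

\begin{proof}[Proof of Theorem \ref{phase}]
As decreasing limits of polynomials in $p$, the functions $\theta_H$, $\theta_V$, $h(N,M)$ and $v(N,M)$ are upper semicontinuous. Being non-decreasing, they are right-continuous.

The remaining step is the renormalisation of \cite[Section 5]{DM} and \cite[Lemma 3.6]{FF}. Let $u=\max\{v(2,1),h(1,2)\}$. Since $u\geq h(1,1)=p\,\theta_H(p)$, it follows from \eqref{easy} that $u>0$ exactly when $\theta_H(p)>0$.

A path crossing a row of $2n$ tiles vertically either meets only the tiles of one adjacent pair or crosses some tile horizontally. Consequently
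$$v(2n,1)\leq(2n-1)\,v(2,1)+2n\,h(1,1)\leq4nu.$$
A vertical crossing of $m\geq 2$ rows crosses both the first and the last, whose contents are independent. With \eqref{scale2} this gives
$$v(2,1)\leq v(2n,m)\leq v(2n,1)^2\leq(4nu)^2.$$
Likewise $h(1,2)\leq(4mu)^2$. So $u\leq(4mn)^2u^2$, and
$$\{p:\theta_H(p)>0\}=\{p:u\geq(4mn)^{-2}\}.$$
This set is closed, by upper semicontinuity, and therefore equals $[p_C,1]$. Theorem \ref{main} gives the same for $\theta_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dust}]
Suppose that a component of $F$ contains two points of different heights. Some row of level-$k$ rectangles lies strictly between these heights. For every $\ell$ the two points are joined by a path in $E_{k+\ell}$, so the rectangles of $E_{k+\ell}$ in that row contain a path crossing it vertically. For a given row this has probability at most $v(n^k,1)$, which is zero by \eqref{easy}. There are only countably many rows. The same argument with columns shows that almost surely both coordinates are constant on every component.
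\end{proof}

\section{Final remarks}

Lemmas \ref{slant} and \ref{zigzag} make no use of self-affinity. They need only that the tiles have independent, identically distributed contents, with a law that is symmetric under the two reflections, satisfies Harris' inequality and gives the empty set probability at least $1-p$. Accordingly, the same proof shows that horizontal and vertical crossings have positive probability together when the selection probability $p_k\in(0,1)$ depends on the level, provided that
$$n^k\big(1-(1-p_k)^3\big)^{m^k}\to0\quad\text{and}\quad m^k\big(1-(1-p_k)^3\big)^{n^k}\to0.$$
The factor $p^{NM}$ in \eqref{scale} is simply replaced by $\prod_{j<k}p_j^{(mn)^j}$.

Inequality \eqref{explicit} is too crude to decide whether $\theta_V\leq\theta_H$ when $m>n$, as asked in \cite[Question 4.1]{FF}. The zigzag also depends on planarity, so the method leaves the following unanswered.

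\begin{ques}
For fractal percolation based on an $n_1\times n_2\times n_3$ subdivision of the cube, do the three coordinate directions have the same critical probability for crossing?
\end{ques}

\begin{thebibliography}{9}

\bibitem{CCD} J.~T. Chayes, L. Chayes and R. Durrett, Connectivity properties of Mandelbrot's percolation process, \emph{Probab. Theory Related Fields} \textbf{77} (1988), 307--324.

\bibitem{DM} F.~M. Dekking and R.~W.~J. Meester, On the structure of Mandelbrot's percolation process and other random Cantor sets, \emph{J. Stat. Phys.} \textbf{58} (1990), 1109--1126.

\bibitem{FF} K. Falconer and T. Feng, Fractal percolation on statistically self-affine carpets, arXiv:2401.02829.

\bibitem{Gri} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem{KT} I. Kolossv\'ary and S. Troscheit, Recent progress on fractal percolation, arXiv:2508.08150.

\bibitem{Man} B.~B. Mandelbrot, Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier, \emph{J. Fluid Mech.} \textbf{62} (1974), 331--358.

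\bibitem{Rus} L. Russo, A note on percolation, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{43} (1978), 39--48.

\bibitem{SW} P.~D. Seymour and D.~J.~A. Welsh, Percolation probabilities on the square lattice, \emph{Ann. Discrete Math.} \textbf{3} (1978), 227--245.

\bibitem{Tas} V. Tassion, Crossing probabilities for Voronoi percolation, \emph{Ann. Probab.} \textbf{44} (2016), 3385--3398.

\end{thebibliography}
\end{document}
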